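\documentclass[pra,reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{result}{Result}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\U}{\hat{\mathcal U}}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Wan}{\mathcal W_{\rm an}}

\begin{document}

\title{Growth Laws for Anomalous Work Extraction in Qubit Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum circuit can give a negative Kirkwood-Dirac weight to energy-raising processes even when none of its gates does. We determine how large this anomaly can be. From an exact composition law, we show that the total modulus $\N$ of the work quasiprobability distribution grows at most as the square root of the number of gates. Positivity of the individual gates gives no protection: any unitary acting on a pure state can be decomposed into gates whose quasiprobabilities are all nonnegative. The limiting resource is the entanglement of the input. On $L$ qubits, the maximum of $\N$ is exactly $\sqrt{L+1}$, while for inputs of entanglement depth $\kappa\ll L$ it is asymptotically $(2\pi\kappa L)^{1/4}$. The largest anomalous work scales as $L^{5/4}$ for separable inputs and as $L^{3/2}$ in general, and it can coexist with extensive net work extraction. Finally, we prove that one layer of single-qubit rotations reaches the maximal growth of $\N$ up to a factor of order $\ln^2L$, on an entangled input for which each rotation has classical work statistics.
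\end{abstract}

\maketitle

\section{Introduction}

When a system starts with coherence in its energy basis, no probability distribution of work can both reproduce the mean energy change and reduce to the two-point measurement statistics for incoherent states~\cite{nogo}. Kirkwood-Dirac quasiprobabilities (KDQs) meet both requirements by allowing negative and complex values~\cite{allahverdyan,lostaglio,gherardini,review}, and they can be measured interferometrically~\cite{hernandez}. A transition that raises the energy, but has a weight with negative real part, adds to the extracted work. Such a process is called anomalous.

Perciavalle, Lo Gullo and Plastina~\cite{PLP} studied these processes in qubit circuits. They wrote the KDQs of a circuit as the average of those of its gates plus a remainder made of commutators. They also showed, on one and two qubits, that a circuit can be anomalous although its gates are not. The size of the remainder was not estimated, and local gates acting on entangled inputs were left to a case-by-case analysis.

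Other results bear on the size of the effect. The sum of the moduli of the KDQs is at most the square root of the dimension~\cite{ADY}, here $2^{L/2}$, and it obeys entropic bounds~\cite{budiyono1,budiyono2,thio}. However, a work distribution adds up all transitions with the same energy change, and their weights can cancel. For a fixed quench of an Ising chain, a complex Gaussian distribution with bounded negativity was found in the thermodynamic limit~\cite{ising}. Negativity that survives this limit has been related to fast battery charging~\cite{francica}, and its onset in many-body dynamics has been examined~\cite{shukla}. Rules for propagating KDQs through gates are known for a fixed pair of reference bases~\cite{schmid,burkat}. To our knowledge, the maximal growth of work negativity with the number of qubits has not been determined.

In this paper, we find this growth, with sharp constants, as a function of the entanglement of the input. We also show that the mechanism of Ref.~\cite{PLP} is universal for pure inputs: every anomaly, including the largest, can be produced by gates with nonnegative KDQs.

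The paper is arranged as follows. Section~\ref{sec:work} defines the measures of anomaly. In Sec.~\ref{sec:comp}, we relate a deep circuit to its gates, and in Sec.~\ref{sec:max} we obtain the growth laws. Section~\ref{sec:example} treats parallel single-qubit circuits with product and entangled inputs. We conclude in Sec.~\ref{sec:concl}. The longer proofs are in the appendices.

\section{Work quasiprobabilities of cyclic transformations}\label{sec:work}

We adopt the setting of Ref.~\cite{PLP}. A register of $L$ qubits in the state $\hat\rho$ undergoes a unitary $\U$. The Hamiltonian before and after the process is $E\sum_j\hat Z_j=E(2\hat n-L)$, where $E>0$ and $\hat n$ counts the qubits in the state $\ket\uparrow$. For computational basis states $i,f$, the KDQs are
\begin{equation}
q^{\mathcal U}_{if}(\hat\rho)=\Tr\bigl[\U^\dagger\ket f\!\bra f\U\ket i\!\bra i\hat\rho\bigr].
\end{equation}
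Let $\hat\Pi_n$ project on the level with $n$ excitations, with $\hat\Pi_n=0$ for $n\notin\{0,\dots,L\}$. Summing $q_{if}$ over the transitions that raise the energy by $2Ek$ gives the work distribution
\begin{equation}
P(k)=\sum_n\Tr\bigl[\U^\dagger\hat\Pi_{n+k}\U\hat\Pi_n\hat\rho\bigr].
\label{eq:P}
\end{equation}
It is normalized, and the net extracted work is $\mathcal W=-2E\sum_kkP(k)$. Its characteristic function is
\begin{equation}
G(u)=\sum_kP(k)e^{iku}=\Tr\bigl[\U^\dagger e^{iu\hat n}\U e^{-iu\hat n}\hat\rho\bigr].
\label{eq:G}
\end{equation}

With $[x]_+=\max(x,0)$, we define the total modulus, the anomalous weight and the anomalous work as
\begin{align}
\N&=\sum_k|P(k)|,\\
\A&=\sum_{k>0}[-\mathrm{Re}P(k)]_+,\\
\Wan&=2E\sum_{k>0}k\,[-\mathrm{Re}P(k)]_+ .
\end{align}
One has $\N=1$ exactly when $P$ is a probability distribution. The quantity $\Wan$ is the part of $\mathcal W$ supplied by energy gains with negative weight. Normalization and $|k|\le L$ imply
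\begin{equation}
\A\le(\N-1)/2,\qquad \Wan\le2EL\A .
\label{eq:chain}
\end{equation}
For one qubit, $\A=[-\mathrm{Re}\,q_{\downarrow\uparrow}]_+$, and the $\hat H\hat T\hat H$ example of Ref.~\cite{PLP} has $\A=(\sqrt2-1)/4$. For many qubits, $\A$ counts only the anomalies that survive the sum over transitions of equal work. It is therefore independent of the basis chosen within each level.

Below, $\hat H$ is the Hadamard gate, $\hat P_\phi=\ket\uparrow\!\bra\uparrow+e^{i\phi}\ket\downarrow\!\bra\downarrow$, $\hat T=\hat P_{\pi/4}$, and $\ket\pm=(\ket\uparrow\pm\ket\downarrow)/\sqrt2$. The symbol $\simeq$ means that the ratio of the two sides tends to one.

\section{Composition of KDQs in deep circuits}\label{sec:comp}

\subsection{Exact composition law}

Let $\U=\hat U_N\cdots\hat U_1$ and $\hat C_j=\hat U_j\cdots\hat U_1$, with $\hat C_0=1$. Gate $j$ receives the state $\hat\rho_{j-1}=\hat C_{j-1}\hat\rho\,\hat C_{j-1}^\dagger$. We associate with it the operators
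\begin{equation}
\hat{\mathcal P}_j(k)=\sum_n\hat C_j^\dagger\,\hat\Pi_{n+k}\hat U_j\hat\Pi_n\,\hat C_{j-1}.
\end{equation}
They sum to the identity, and $\Tr[\hat{\mathcal P}_j(k)\hat\rho]$ is the work distribution of gate $j$ on $\hat\rho_{j-1}$. Let $r_j$ be the largest $|k|$ with $\hat{\mathcal P}_j(k)\ne0$. It is at most the number of qubits on which the gate acts. It equals $0$ for $\hat T$, and $1$ for $\hat H$ and for the CNOT.

\begin{result}\label{res:comp}
For every circuit and every input,
\begin{equation}
P(k)=\sum_{k_1+\dots+k_N=k}\Tr\bigl[\hat{\mathcal P}_N(k_N)\cdots\hat{\mathcal P}_1(k_1)\hat\rho\bigr],
\label{eq:comp}
\end{equation}
and, with $R=\sum_jr_j$,
\begin{equation}
\N\le\sqrt{2R+1}.
\label{eq:gates}
\end{equation}
\end{result}

To prove this, note that
\[
\sum_ke^{iku}\hat{\mathcal P}_j(k)=\hat C_j^\dagger e^{iu\hat n}\hat U_je^{-iu\hat n}\hat C_{j-1}.
\]
The ordered product of these operators telescopes to the unitary in Eq.~\eqref{eq:G}. Comparing Fourier coefficients gives Eq.~\eqref{eq:comp}, so $P$ vanishes for $|k|>R$. Since $|G|\le1$, Parseval's identity gives $\sum_k|P(k)|^2\le1$. The Cauchy-Schwarz inequality then yields Eq.~\eqref{eq:gates}.

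The summand of Eq.~\eqref{eq:comp} is an extended KDQ~\cite{review} whose marginals are the work distributions of the gates. The identity is elementary, but it has no remainder and it controls the size of the anomaly. Section~\ref{sec:example} shows that Eq.~\eqref{eq:gates} is optimal up to a factor of order $\ln^2R$.

\subsection{Circuits made of classical gates}

We call a circuit \emph{gatewise classical} on $\hat\rho$ if $q_{if}^{U_j}(\hat\rho_{j-1})$ is real and nonnegative for all $i,f,j$. This is stronger than the absence of anomalous processes in the gates, which concerns only real parts.

\begin{result}\label{res:classical}
For every unitary $\U$ and every pure input, $\U$ has a decomposition into multiply controlled single-qubit gates that is gatewise classical on that input.
\end{result}

The decomposition depends on the input and is given in appendix~\ref{app:classical}. It gathers the input into one basis state, applies gates that leave this state unchanged, and then spreads it into the output. For such a circuit, the gate average in the relation of Ref.~\cite{PLP} is a probability distribution. The remainder then has $\ell^1$ norm at least $\N-1$, which, as we show next, is unbounded in $L$.

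\section{Maximal anomaly of many-qubit circuits}\label{sec:max}

A state is $\kappa$-producible if it is a mixture of pure states that factorize into blocks of at most $\kappa$ qubits. The smallest such $\kappa$ is its entanglement depth, and $\kappa=1$ means separable. We denote by $F$ the quantum Fisher information of $\hat\rho$ for the generator $\hat n$. It equals $4\,\mathrm{Var}(\hat n)$ for pure states.

\begin{result}\label{res:upper}
For every circuit and every input,
\begin{align}
\N^2&\le L+1,\label{eq:all}\\
\N^2&\le2+\pi\sqrt F.\label{eq:fisher}
\end{align}
If the input is $\kappa$-producible, then
\begin{equation}
\N^2\le\sqrt2+\sqrt{2\pi\kappa L}.\label{eq:depth}
\end{equation}
\end{result}

The proof is in appendix~\ref{app:upper}. These bounds do not depend on the depth of the circuit or on the entanglement it generates. A violation of Eq.~\eqref{eq:depth} thus certifies that the \emph{input} has entanglement depth above $\kappa$, with no knowledge of $\U$. This parallels the metrological criteria of Refs.~\cite{hyllus,toth}.

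The bounds are derived by discarding all cancellations between transitions of equal work. Our central result is that they are nevertheless sharp, even if one counts only negative real weight at positive energy gain.

\begin{result}\label{res:sharp}
Let the maxima below run over all circuits and over the stated inputs.

(i) For unrestricted inputs, $\max\N=\sqrt{L+1}$ for every $L$. Moreover, $\max\A=\Theta(\sqrt L)$ and $\max\Wan=\Theta(EL^{3/2})$.

(ii) For $\kappa$-producible inputs, as $L/\kappa\to\infty$,
\begin{align}
\max\N&\simeq2\max\A\simeq(2\pi\kappa L)^{1/4},\label{eq:law}\\
\max\Wan&=\Theta\bigl(EL(\kappa L)^{1/4}\bigr).
\end{align}

(iii) For inputs with $F\le F_0$, as $F_0\to\infty$ and $F_0/L^2\to0$, $\max\N^2\simeq\pi\sqrt{F_0}$.

In (i) and (ii), the stated order of $\Wan$ is reached, for large $L$, with net work $\mathcal W\ge EL/5$ and with no population inversion on any qubit of the input.
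\end{result}

The constructions are in appendix~\ref{app:sharp}. They use pure inputs, so by Result~\ref{res:classical} they can all be made gatewise classical. The value $\sqrt{L+1}$ is reached by a gatewise classical circuit of $O(L^2)$ gates, each acting on at most three neighboring qubits. It violates the separable case of Eq.~\eqref{eq:depth} for all $L\ge8$.

The net work cannot exceed $2EL$. The maximal anomalous work is therefore superextensive, and it is almost entirely offset by the other terms of $\mathcal W$.

\section{Practical example of parallel single-qubit circuits}\label{sec:example}

Large anomalies do not require entangling gates. Consider the minimal circuit of Ref.~\cite{PLP}, with $\hat T$ replaced by a general phase gate, applied to every qubit:
\begin{equation}
\U=\bigotimes_{j=1}^L\hat H\hat P_{\phi_j}\hat H .
\label{eq:HPH}
\end{equation}
This is one layer of rotations about the $x$ axis.

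\begin{result}\label{res:local}
There is $c>0$ such that, for all large $L$, the circuit~\eqref{eq:HPH} achieves the following.

(a) With equal phases of order $L^{-1/2}$ and input $\ket+^{\otimes L}$, it is gatewise classical and $\A\ge cL^{1/4}$.

(b) With equal phases of order $L^{-1/3}$ and a mixture of two spin-squeezed states as input, $\A\ge cL^{1/3}$.

(c) With suitable site-dependent phases and a suitable entangled input,
\begin{equation}
\A\ge c\,\frac{\sqrt L}{\ln^2L},\qquad \Wan\ge cE\,\frac{L^{3/2}}{\ln^6L}.
\label{eq:local}
\end{equation}

In (b) and (c), every single qubit of the input is maximally mixed, so the work distribution of every gate is a probability distribution.
\end{result}

The three cases share one mechanism. If the input is nearly invariant, up to known phases, under all the rotations $e^{iu\hat n}\U e^{-iu\hat n}$, then $P(k)$ is close to $(-i)^kJ_k(\alpha)$. Here $J_k$ is a Bessel function and $\alpha=\frac12\sum_j\phi_j$ is tuned to a multiple of $2\pi$. This distribution has of order $\alpha$ oscillating entries of size $\alpha^{-1/2}$, so $\A$ is at least of order $\sqrt\alpha$.

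The problem is to make $\alpha$ large. A product state allows $\alpha\sim L^{1/2}$, and planar spin squeezing~\cite{he} allows $\alpha\sim L^{2/3}$ (appendix~\ref{app:bessel}). Unequal phases of both signs can cancel the effect of noncommutativity to high order, which allows $\alpha\sim L/\ln^4L$ (appendix~\ref{app:phases}).

Case (a) has the optimal order for separable inputs. Case (b) exceeds, for large $L$, what any circuit can do on a separable input. Case (c) matches the general bounds up to logarithms. It thus fixes the growth exponent for local gates on entangled inputs, the situation left open in Ref.~\cite{PLP}. In all three cases the net work is zero.

\section{Conclusions and outlook}\label{sec:concl}

We have turned the observation that anomalous processes can emerge from non-anomalous gates into sharp growth laws. The number of gates limits the anomaly through Eq.~\eqref{eq:gates}, whereas the positivity of their KDQs does not limit it. The entanglement depth of the input fixes the maximum through Eq.~\eqref{eq:law}. Single-qubit gates suffice to reach the largest exponent.

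Some questions remain. The constant obtained in Eq.~\eqref{eq:local} is very small, and the input is specified only as an eigenvector of an explicit operator, so that statement is asymptotic. We do not know whether its logarithms can be reduced, or whether $1/3$ is the optimal exponent for equal phases. It would also be useful to extend Result~\ref{res:classical} to mixed inputs, and to find how the growth laws change under noise.

\appendix

\section{Decomposition into classical gates: explicit derivation}\label{app:classical}

Let $\hat g$ act as a $2\times2$ unitary on two basis states $x,y$ and as the identity on the others. On a pure state $\chi$, its KDQs are
\[
q_{if}=(g\chi)_f^*\,g_{fi}\,\chi_i .
\]
We claim that they are nonnegative whenever $\chi$ or $\hat g\chi$ vanishes on one of the two states, say $y$.

For $i\notin\{x,y\}$, we have $q_{if}=\delta_{if}|\chi_i|^2$. For $i\in\{x,y\}$, only $f\in\{x,y\}$ contributes. If $\chi_y=0$, then $q_{yf}=0$ and $q_{xf}=|g_{fx}\chi_x|^2$. If $(g\chi)_y=0$, then $q_{iy}=0$ and $\chi_i=g_{xi}^*(g\chi)_x$, so $q_{ix}=|\chi_i|^2$. This proves the claim.

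Order the basis as a Gray code $x_0,\dots,x_{d-1}$, with $d=2^L$, so that consecutive states differ in one qubit. A \emph{link gate} acts only on a pair $x_s,x_{s+1}$. It is a single-qubit gate controlled by the other qubits. Starting from the last pair, apply to the input $\ket\psi$ link gates that empty $x_{d-1}$, then $x_{d-2}$, and so on. Their product $\hat W_1$ can be chosen so that $\hat W_1\ket\psi=\ket{x_0}$. Define $\hat W_2$ in the same way for $\U\ket\psi$. Then
\begin{equation}
\U=\hat W_2^\dagger\hat V\hat W_1,\qquad \hat V\ket{x_0}=\ket{x_0},
\end{equation}
where $\hat V=\hat W_2\U\hat W_1^\dagger$. By the usual Givens elimination~\cite{NC,vartiainen}, $\hat V$ is a product of $O(d^2)$ link gates that each fix $\ket{x_0}$.

Every gate of $\hat W_1$ has an empty state in its output pair. Every gate of $\hat V$ and of $\hat W_2^\dagger$ has an empty state in its input pair. The claim applies to all of them, which proves Result~\ref{res:classical}.

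Now suppose that $\ket\psi$ lies in the span of the $L+1$ states $x_n=\ket{\uparrow^n\downarrow^{L-n}}$, and that $\U$ preserves this span. Then $P$ depends only on the restriction of $\U$ to the span, and the same construction applies with $d=L+1$. On the span, the link between $x_n$ and $x_{n+1}$ is a gate on qubit $n+1$, conditioned on qubit $n$ being $\uparrow$ and qubit $n+2$ being $\downarrow$. Controls that fall outside the register are omitted. Hence $O(L^2)$ gates on at most three neighboring qubits suffice.

\section{Upper bounds on the total modulus}\label{app:upper}

For a pure input, let $a_n=\|\hat\Pi_n\psi\|$. The Cauchy-Schwarz inequality gives
\begin{equation}
\N\le\sum_{n,m}\|\hat\Pi_m\U\psi\|\,\|\hat\Pi_m\U\hat\Pi_n\psi\|\le\sum_na_n .
\label{eq:renyi}
\end{equation}
This step is the known entropic bound on KDQs~\cite{budiyono1,budiyono2}. For any positive weights $\omega_n$, it implies
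\begin{equation}
\N^2\le\Bigl(\sum_na_n^2\omega_n\Bigr)\Bigl(\sum_n\omega_n^{-1}\Bigr).
\label{eq:weights}
\end{equation}
The choice $\omega_n=1$ gives Eq.~\eqref{eq:all}. For the other two bounds, let $\mu$ and $\sigma^2$ be the mean and variance of $\hat n$. We use the fact that the sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral.

First take $\omega_n=\sigma^2+(n-\mu)^2$, as in the proof of Carlson's inequality. The case $\sigma=0$ is trivial. Otherwise,
\begin{equation}
\N^2\le2\sigma^2\bigl(\sigma^{-2}+\pi/\sigma\bigr)=2+2\pi\sigma .
\label{eq:sigma}
\end{equation}

Next, let $\psi$ factorize into blocks of sizes $\kappa_b\le\kappa$. The excitation numbers of the blocks are independent, and $\sum_b\kappa_b^2\le\kappa L$. Hoeffding's lemma~\cite{hoeffding} gives
\[
\sum_na_n^2e^{\lambda(n-\mu)}\le e^{\lambda^2\kappa L/8}.
\]
Set $\lambda=\xi\sqrt{2/(\kappa L)}$ and average over a standard normal $\xi$. This gives $\sum_na_n^2\omega_n\le\sqrt2$ for $\omega_n=e^{(n-\mu)^2/(\kappa L)}$. Since $\sum_n\omega_n^{-1}\le1+\sqrt{\pi\kappa L}$, Eq.~\eqref{eq:depth} follows.

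Finally, $\N^2$ is convex in $\hat\rho$, so Eqs.~\eqref{eq:all} and~\eqref{eq:depth} extend to mixtures. The quantity $F/4$ is the minimum, over pure-state decompositions of $\hat\rho$, of the average variance of $\hat n$~\cite{tothpetz,yu}. Averaging Eq.~\eqref{eq:sigma} over an optimal decomposition and using the concavity of the square root gives Eq.~\eqref{eq:fisher}.

\section{Circuits with maximal anomaly: explicit derivation}\label{app:sharp}

Write a pure input as $\ket\psi=\sum_na_n\ket{e_n}$, where $a_n\ge0$ and $\ket{e_n}$ is a unit vector in level $n$, for $n=0,\dots,L$. We specify $\U$ on the span of these vectors and let it be the identity on the orthogonal complement. If $\U\ket\psi=\sum_mb_m\ket{e_m}$, then
\begin{equation}
P(k)=\sum_{m-n=k}b_m^*\,\mathcal U_{mn}\,a_n .
\label{eq:Pmatrix}
\end{equation}

\subsection{The exact maximum}

Let $d=L+1$, $a_n=d^{-1/2}$, and $\mathcal U_{mn}=c(m-n)/\sqrt d$, where $c(k)=e^{i\pi k(k+d)/d}$ is a Chu sequence~\cite{chu}. It has period $d$. The product $c(m-n)c(m-n')^*$ equals $e^{2\pi im(n'-n)/d}$ times a phase independent of $m$, so $\U$ is unitary. Since $\U$ is circulant, $\U\ket\psi=e^{i\vartheta}\ket\psi$ for some $\vartheta$. Therefore
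\begin{equation}
P(k)=e^{-i\vartheta}c(k)\,\frac{d-|k|}{d^{3/2}},\qquad\N=\sqrt d .
\end{equation}
The choice $\ket{e_n}=\ket{\uparrow^n\downarrow^{L-n}}$ and appendix~\ref{app:classical} give the circuit of three-qubit gates.

\subsection{A lower bound for an arbitrary pure input}

Let $I$ be a nonempty set of levels, and let $S$ be a set of $w$ levels with $D=\min S-\max I\ge1$. Fix $0<\eta\le1$. We show that there is a circuit with real $P$ such that
\begin{equation}
\sum_{k\ge D}[-P(k)]_+\ge\frac{\sqrt\eta}2\Bigl(1-\frac{|I|}{2w}\Bigr)\sum_{n\in I}a_n-\frac52 ,
\label{eq:achieve}
\end{equation}
and whose net work satisfies
\begin{equation}
\mathcal W\ge2E\bigl(\langle\hat n\rangle-\eta L\bigr).
\label{eq:net}
\end{equation}

We prescribe the output: $b_m=\sqrt{\eta/w}$ for $m\in S$, $b_0=\sqrt{1-\eta}$, and $b_m=0$ otherwise. This ensures Eq.~\eqref{eq:net}. For signs $s(k)=\pm1$, let $\tau(k)=[s(k)-1]/2$ for $k\ge D$, and $\tau(k)=0$ otherwise. Define the real matrix
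\[
B_{mn}=b_m\,\tau(m-n)\,a_n .
\]
If $\U$ is a real orthogonal matrix $O$ with $Oa=b$, then Eq.~\eqref{eq:Pmatrix} and $\tau\in\{0,-1\}$ give
\[
\sum_{k\ge D}[-P(k)]_+\ge\sum_k\tau(k)P(k)=\Tr(O^TB).
\]

By the singular value decomposition, some orthogonal $O_0$ has $\Tr(O_0^TB)=\|B\|_1$, the trace norm. Let $Q$ be the Householder reflection that maps $O_0a$ to $b$, or the identity if these coincide, and set $O=QO_0$. Then $Oa=b$ and $\|O-O_0\|_1\le2$. The operator norm of $B$ is at most its Frobenius norm, which is at most one. Hence
\begin{equation}
\Tr(O^TB)\ge\|B\|_1-2 .
\label{eq:house}
\end{equation}

Restricting $B$ to rows in $S$ and columns in $I$ cannot increase its trace norm. The restriction is $\frac{\sqrt\eta}2(YA-B')$, where $Y_{mn}=s(m-n)/\sqrt w$, $A=\mathrm{diag}(a_n)$, and $B'_{mn}=a_n/\sqrt w$. The matrix $B'$ has rank at most one and $\|B'\|_1\le1$.

Let $\Gamma=Y^TY$, whose diagonal entries equal one. The polar decomposition of $Y$ gives $\|YA\|_1\ge\Tr(\Gamma^{1/2}A)$. For $y\ge0$,
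\[
y-\tfrac12(3y^2-y^4)=\tfrac12\,y(y-1)^2(y+2)\ge0 .
\]
Hence $\Gamma^{1/2}\ge(3\Gamma-\Gamma^2)/2$, and
\[
(\Gamma^{1/2})_{nn}\ge1-\frac12\sum_{n'\ne n}\Gamma_{nn'}^2 .
\]
Choose the signs independently and uniformly. For $n\ne n'$, the products $s(m-n)s(m-n')$ with different $m$ involve different pairs of signs, so they are uncorrelated. Thus $\mathbb E\,\Gamma_{nn'}^2=1/w$, and some choice of signs has
\[
\|YA\|_1\ge\Bigl(1-\frac{|I|}{2w}\Bigr)\sum_{n\in I}a_n .
\]
With Eq.~\eqref{eq:house}, this proves Eq.~\eqref{eq:achieve}.

\subsection{Choice of the input}

In each case, $S$ consists of the highest $\lfloor L/4\rfloor$ levels and $\max I\le L/2+o(L)$. Thus $D\ge L/5$ for large $L$, and $\Wan$ is at least $2EL/5$ times the left side of Eq.~\eqref{eq:achieve}. The matching upper bounds follow from Result~\ref{res:upper} and Eq.~\eqref{eq:chain}.

\emph{Unrestricted inputs.} Take the uniform superposition of the Dicke states with $L/4\le n\le L/2$, and let $I$ be this range. Then $\sum_Ia_n\simeq\sqrt L/2$, $|I|/(2w)\to1/2$, and $\langle\hat n\rangle\simeq3L/8$. For $\eta=1/4$, the right side of Eq.~\eqref{eq:achieve} is $\simeq\sqrt L/16$, and $\mathcal W\ge[1-o(1)]EL/4$. No qubit is inverted. This completes part (i).

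\emph{$\kappa$-producible inputs.} Take $M=\lfloor L/\kappa\rfloor-1$ blocks in the state $(\ket{\downarrow^\kappa}+\ket{\uparrow^\kappa})/\sqrt2$. Take one more block of $\kappa$ qubits in the uniform superposition of its Dicke states with $0,\dots,\kappa-1$ excitations. Leave the remaining qubits in $\ket\downarrow$. No qubit is inverted, $\langle\hat n\rangle\simeq L/2$, and
\[
a_{\kappa x+y}^2=\frac1\kappa\,2^{-M}\binom Mx,\qquad0\le y<\kappa .
\]
Let $I$ contain the levels with $|x-M/2|\le K\sqrt M/2$, for fixed $K$. Then $|I|=o(L)$. By the de Moivre-Laplace theorem,
\[
\sum_{n\in I}a_n\simeq(2\pi\kappa L)^{1/4}\int_{-K}^K\frac{e^{-z^2/4}}{2\sqrt\pi}\,dz ,
\]
and the integral tends to one as $K\to\infty$. The choice $\eta=1$, together with $\N\ge1+2\A$, gives Eq.~\eqref{eq:law}. The choice $\eta=1/4$ gives the order of $\Wan$, with $\mathcal W\ge[1-o(1)]EL/2$. This proves part (ii).

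\emph{Bounded Fisher information.} Let $\sigma=\sqrt{F_0}/2$ and $\mu=\lfloor L/2\rfloor$. Take $a_n\propto[\sigma^2+(n-\mu)^2]^{-1}$ on $I=\{n:|n-\mu|\le K\sigma\}$, and $a_n=0$ elsewhere. Again $|I|=o(L)$. The probability density proportional to $(1+z^2)^{-2}$ has unit variance, and truncating it lowers the variance. Hence $F\le F_0$ for large $\sigma$. Moreover,
\[
\frac{\sum_na_n}{\sqrt\sigma}\to\frac{\int_{-K}^K(1+z^2)^{-1}dz}{\bigl[\int_{-K}^K(1+z^2)^{-2}dz\bigr]^{1/2}},
\]
which tends to $\sqrt{2\pi}$ as $K\to\infty$. The choice $\eta=1$ gives $\max\N^2\ge[1-o(1)]\,2\pi\sigma$, which proves part (iii).

\section{Work distribution of parallel circuits}\label{app:bessel}

\subsection{A sufficient condition for a large anomaly}

For the circuit~\eqref{eq:HPH}, up to a global phase independent of $u$, $e^{iu\hat n}\U e^{-iu\hat n}=e^{-i\hat A_u}$ with
\[
\hat A_u=\frac12\sum_j\phi_j\bigl(\hat X_j\cos u-\hat Y_j\sin u\bigr).
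\]
Let $\alpha=\frac12\sum_j\phi_j$ and $\hat V_u=e^{-i(\hat A_u-\alpha\cos u)}$. For a unit vector $\psi$, define
\begin{equation}
\delta^2=\|\hat V_0\psi-\psi\|^2+\int_0^{2\pi}\frac{du}{2\pi}\|\hat V_u\psi-\psi\|^2 .
\label{eq:delta}
\end{equation}
We show that, if $\delta\le1/50$ and $\alpha$ is a sufficiently large multiple of $2\pi$, then
\begin{equation}
\A\ge\frac{\sqrt\alpha}{300},\qquad\Wan\ge\frac{E\alpha^{3/2}}{300}.
\label{eq:criterion}
\end{equation}

We have $G(u)=e^{-i\alpha\cos u}\langle\hat V_0\psi|\hat V_u\psi\rangle$. The overlap differs from one by at most $\|\hat V_0\psi-\psi\|+\|\hat V_u\psi-\psi\|$. The expansion $e^{-i\alpha\cos u}=\sum_k(-i)^kJ_k(\alpha)e^{iku}$ and Parseval's identity give
\begin{equation}
\sum_{k\ {\rm even}}\bigl|P(k)-(-1)^{k/2}J_k(\alpha)\bigr|^2\le2\delta^2 .
\label{eq:l2}
\end{equation}

For even $k\in[\alpha/2,\alpha/\sqrt2]$, Debye's expansion~\cite{watson} gives, uniformly in $k$,
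\[
(-1)^{k/2}J_k(\alpha)=\sqrt{\frac2\pi}\;\frac{\cos\zeta(k)+O(1/\alpha)}{(\alpha^2-k^2)^{1/4}},
\]
where
\[
\zeta(k)=\sqrt{\alpha^2-k^2}-k\arccos\frac k\alpha+\frac{\pi k}2-\frac\pi4 .
\]
Since $\zeta'(k)=\pi/2-\arccos(k/\alpha)$, the increment $\zeta(k+2)-\zeta(k)$ lies in $[\pi/3,\pi/2]$ on this range. Among any seven consecutive even integers, one therefore has $\zeta\in[3\pi/4,5\pi/4]$ modulo $2\pi$. For large $\alpha$, this gives a set $\mathcal K$ of at least $\alpha/70$ even integers $k\ge\alpha/2$ with $(-1)^{k/2}J_k(\alpha)\le-1/(2\sqrt\alpha)$. By Eq.~\eqref{eq:l2} and the Cauchy-Schwarz inequality,
\[
-\sum_{k\in\mathcal K}\mathrm{Re}P(k)\ge\sqrt{|\mathcal K|}\Bigl(\frac12\sqrt{\frac{|\mathcal K|}\alpha}-\sqrt2\,\delta\Bigr)\ge\frac{\sqrt\alpha}{300}.
\]
This proves Eq.~\eqref{eq:criterion}.

The same bounds hold for an input with maximally mixed qubits. Let $\Theta$ be the antiunitary time reversal, which changes the sign of every single-qubit Pauli operator. It commutes with $e^{-i\hat A_u}$. Replacing $\psi$ by $\Theta\psi$ therefore maps $G(u)$ to $G(u)^*$, and $P(k)$ to $P(-k)^*$. For even $k$, $(-1)^{k/2}J_k(\alpha)$ is real and even in $k$. Hence Eqs.~\eqref{eq:l2} and~\eqref{eq:criterion} also hold for the equal mixture of $\psi$ and $\Theta\psi$.

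Every qubit of this mixture is maximally mixed, and it stays so during the circuit. The work distribution of a single-qubit gate depends only on the reduced state of its qubit, so it is a probability distribution. We use this mixture in cases (b) and (c) of Result~\ref{res:local}.

\subsection{Equal phases}

Let $\phi_j=\phi=2\alpha/L$. We use $\|\hat V_u\psi-\psi\|\le\|(\hat A_u-\alpha\cos u)\psi\|$.

For $\psi=\ket+^{\otimes L}$, the right side equals $\alpha|\sin u|/\sqrt L$. Taking for $\alpha$ the largest multiple of $2\pi$ below $\sqrt L/50$ gives $\delta\le1/50$, and so the bound in case (a). Each qubit passes through the states $\ket+,\ket\uparrow,\ket\uparrow,\ket+$. Every gate thus has its qubit in a basis state at the input or at the output, and its single-qubit KDQs are nonnegative by appendix~\ref{app:classical}. The register stays in a product state, so the other qubits only multiply these KDQs by populations. The circuit is gatewise classical.

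For case (b), use the symmetric subspace, with total spin $J=L/2$ and ladder operators $\hat J_\pm$. Then
\[
\hat A_u-\alpha\cos u=\frac\phi2\bigl[e^{iu}(\hat J_+-J)+e^{-iu}(\hat J_--J)\bigr].
\]
Take $\psi\propto\sum_{|m|\le w}\cos(\pi m/2w)\ket{J,m}$ with $w=L^{2/3}$. Shifting $m$ by one changes $\psi$ by $O(1/w)$ in norm. On its support, the matrix elements of $\hat J_\pm$ are $J+O(w^2/J)$. Hence
\[
\|(\hat J_\pm-J)\psi\|=O(J/w+w^2/J)=O(L^{1/3}),
\]
and $\delta=O(\alpha L^{-2/3})$. We can therefore take $\alpha$ of order $L^{2/3}$, which proves case (b).

\section{Site-dependent phases: explicit derivation}\label{app:phases}

We construct phases with $\alpha$ of order $L/\ln^4L$, and a state with $\delta\le1/50$. Throughout, $L$ is large and
\[
\ell=\lceil\ln L\rceil,\qquad t=40000\,\ell^2,\qquad\theta_0=\frac1{3t\ell}.
\]

\subsection{Choice of the phases}

The interpolation formula of M.~Riesz~\cite{zygmund} states that every trigonometric polynomial $T$ of degree at most $\ell$ satisfies $T'(0)=\sum_{g=1}^{2\ell}c_gT(x_g)$, where
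\[
x_g=\frac{(2g-1)\pi}{2\ell},\qquad c_g=\frac{(-1)^{g+1}}{4\ell\sin^2(x_g/2)}.
\]
The choice $T=\sin\ell x$ gives $\sum_g|c_g|=\ell$. Let $y_g=\mathrm{sgn}(c_g)\sin x_g$. The choice $T=\sin^px$ gives $\sum_g|c_g|y_g^p=\delta_{p,1}$ for odd $p\le\ell$.

For each $g$, assign the phase $\theta y_g$ to $\lfloor L|c_g|/\ell\rfloor$ qubits, and assign the phase zero to those left over. Rounding changes each of the $2\ell$ multiplicities by less than one, so
\begin{equation}
\Bigl|\sum_j\phi_j^p-\frac{L\theta}\ell\,\delta_{p,1}\Bigr|\le2\ell\theta^p\qquad(p\le\ell\ \text{odd}).
\label{eq:moments}
\end{equation}
In particular, $\alpha$ is linear in $\theta$ and $\alpha\simeq L\theta/(2\ell)$. We choose $\theta\in[\theta_0/2,\theta_0]$ so that $\alpha$ is a multiple of $2\pi$. Then $\alpha$ is of order $L/\ln^4L$.

\subsection{Reduction to an eigenvalue}

We obtain the state from the return probability of a random walk, in the spirit of Kesten~\cite{kesten}. Let $\nu$ be a random planar vector. It is zero with probability $1/2$, equals each of $(\pm1,0)$ with probability $1/8$, and is uniform on the unit circle with probability $1/4$. Define
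\[
\hat V(\nu)=e^{i\alpha\nu_x}\bigotimes_je^{-i\phi_j(\nu_x\hat X+\nu_y\hat Y)/2},\qquad\hat M=\mathbb E\,\hat V(\nu).
\]
Since $\hat V(-\nu)=\hat V(\nu)^\dagger$, the operator $\hat M$ is Hermitian. The weight at $\nu=0$ ensures $0\le\hat M\le1$. For any unit vector $\psi$,
\[
1-\langle\psi|\hat M|\psi\rangle=\tfrac12\,\mathbb E\|\hat V(\nu)\psi-\psi\|^2=\delta^2/8 .
\]
It thus suffices to prove that the largest eigenvalue $\lambda$ of $\hat M$ satisfies $1-\lambda\le1/20000$, and to take for $\psi$ a corresponding eigenvector.

Let $\Omega=\ket+^{\otimes L}$. Let $\hat W=\hat V(\nu_t)\cdots\hat V(\nu_1)$ with independent steps, and let $\hat W'$ be an independent copy with steps $\nu_i'$. Then
\begin{equation}
\lambda^{2t}\ge\|\hat M^t\Omega\|^2=\mathbb E\,\mathrm{Re}\langle\hat W\Omega|\hat W'\Omega\rangle .
\label{eq:trace}
\end{equation}
We show that the real part is never negative, and that it is at least $1/4$ with a probability that is not too small.

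\subsection{Phase of the overlap}

Fix the steps. Let $\hat v(\phi)$ be the ordered product of the $t$ single-qubit rotations $e^{-i\phi(\nu_{i,x}\hat X+\nu_{i,y}\hat Y)/2}$, and define $\hat v'(\phi)$ likewise. Put $f(\phi)=\bra+\hat v(\phi)^\dagger\hat v'(\phi)\ket+$ and $\Delta=\sum_i(\nu'_{i,x}-\nu_{i,x})$. Then
\[
\langle\hat W\Omega|\hat W'\Omega\rangle=e^{i\alpha\Delta}\prod_jf(\phi_j).
\]

The function $f$ is a matrix element of a product of $2t$ exponentials. It extends to an entire function with $f(0)=1$, derivative $-i\Delta/2$ at the origin, and $|f(z)-1|\le e^{t|z|}-1$. On the disk $|z|\le1/(3t)$, we have $|f-1|\le0.4$. So $\ln f(z)=\sum_{p\ge1}\Lambda_pz^p$ is analytic there and bounded by one, and Cauchy's estimate gives $|\Lambda_p|\le(3t)^p$.

Conjugation by $\hat Z$ reverses $\phi$ and exchanges $\ket+$ and $\ket-$. The two diagonal entries of an $SU(2)$ matrix are complex conjugates in any orthonormal basis. Hence $f(-\phi)=f(\phi)^*$ for real $\phi$, and $\mathrm{Im}\,\Lambda_p=0$ for even $p$. The term $p=1$ cancels the factor $e^{i\alpha\Delta}$ exactly. The phase of the overlap is therefore
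\[
\Phi=\sum_{p\ge3,\ {\rm odd}}\mathrm{Im}\,\Lambda_p\sum_j\phi_j^p .
\]
We use Eq.~\eqref{eq:moments} for $p\le\ell$, and $|\sum_j\phi_j^p|\le L\theta^p$ for $p>\ell$. Since $3t\theta\le1/\ell$ and $\ell^\ell\ge L$,
\[
|\Phi|\le2\ell\sum_{p\ge3}\ell^{-p}+L\sum_{p>\ell}\ell^{-p}\le\frac4{\ell^2}+\frac2\ell\le1 .
\]
As $\cos1>1/2$, every choice of the steps satisfies
\begin{equation}
\mathrm{Re}\langle\hat W\Omega|\hat W'\Omega\rangle\ge\frac12\prod_j|f(\phi_j)| .
\label{eq:positive}
\end{equation}

\subsection{Modulus of the overlap}

A latitude-longitude grid of mesh at most $1/(2\sqrt L)$ divides the Bloch sphere into at most $100L$ cells, each of angular diameter at most $L^{-1/2}$. Record the cells that contain the $2\ell$ states $\hat v(\theta y_g)\ket+$. There are at most $(100L)^{2\ell}$ possible records. The two walks are independent and identically distributed, so by the Cauchy-Schwarz inequality their records agree with probability at least $(100L)^{-2\ell}$.

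When the records agree, $|f(\phi_j)|^2\ge1-1/(4L)$ for every $j$, and so $\prod_j|f(\phi_j)|\ge1/2$. Equations~\eqref{eq:trace} and~\eqref{eq:positive} now give $\lambda^{2t}\ge\frac14(100L)^{-2\ell}$. For $\ell\ge5$, it follows that
\[
1-\lambda\le\frac{\ln4+2\ell\ln(100L)}{2t}\le\frac{2\ell^2}t=\frac1{20000}.
\]
Thus $\delta\le1/50$, and Eq.~\eqref{eq:criterion} with $\alpha$ of order $L/\ln^4L$ proves Eq.~\eqref{eq:local}.

\end{document}
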